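\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbf{C}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}

\title[Cartan matrices and positive gradings]{Cartan matrices, finite global dimension,\\ and positive gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cartan determinant conjecture holds for positively graded algebras. It would therefore follow if every algebra of finite global dimension shared its Cartan matrix with a positively graded algebra of finite global dimension. We show that this is not the case. Over an arbitrary field, we construct an algebra of dimension $36$ and global dimension $11$ whose Cartan matrix belongs to no positively graded artinian ring of finite global dimension. Consequently, all of its positively graded degenerations, including those given by filtrations and by Gr\"obner bases, have infinite global dimension. The obstruction is a sign condition on the Cartan matrix and its inverse. The determinant of our example is $1$, and the conjecture itself is not settled here.
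\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The Cartan determinant conjecture}
Let $R$ be an artinian ring with simple modules $S_1,\dots,S_n$ and projective covers $P_1,\dots,P_n$. Its \emph{Cartan matrix} $C_R$ has as $(i,j)$-entry the multiplicity $[P_i:S_j]$. Eilenberg~\cite{Eilenberg} observed that $\det C_R=\pm1$ when $R$ has finite global dimension, and the \emph{Cartan determinant conjecture} asserts that the sign is always positive.

The conjecture is known for algebras of global dimension two~\cite{Zacharia}, for serial rings~\cite{BFVZ}, for quasi-hereditary rings~\cite{BF}, and, since this year, for representation-finite algebras~\cite{Enomoto,ChenGuo}; see~\cite{LSZ} for a recent account. The most flexible tool is due to Wilson~\cite{Wilson}. If $R$ is \emph{positively graded}, that is, $R=\bigoplus_{d\ge0}R_d$ with $R_0$ semisimple, then $C_R$ is joined to the identity by a polynomial matrix of constant determinant. Fuller and Zimmermann-Huisgen~\cite{FZ} extended this argument to suitable filtrations. Green, Hille and Schroll~\cite{GHS} treated algebras which degenerate, through a Gr\"obner basis, to a monomial algebra of finite global dimension.

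\subsection*{Motivating questions}
Anick and Green~\cite{AG} asked whether finite global dimension forces the existence of a positive grading. Belzner, Burgess, Fuller and Schulz~\cite{BBFS} gave quasi-hereditary counterexamples. However, a quasi-hereditary quiver algebra always degenerates to a positively graded quasi-hereditary algebra; see Proposition~\ref{prop:qh}. Two weaker questions are thus left:

\smallbreak
{\bf Question I:} \textit{Does every algebra of finite global dimension degenerate to a positively graded algebra of finite global dimension?}

{\bf Question II:} \textit{Is the Cartan matrix of an algebra of finite global dimension always the Cartan matrix of some positively graded artinian ring of finite global dimension?}
\smallbreak

We have not found these questions in print in this form, but they are the ones raised by the methods of \cite{Wilson,FZ,GHS}. An affirmative answer to Question II would prove the conjecture for all finite dimensional algebras over all fields.

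\subsection*{Statement of results}
Both answers are negative, and one matrix accounts for this:
\begin{equation}\label{eq:C}
\CC:=\begin{pmatrix}
1&1&1&2&1&1&0&0\\
0&1&1&1&0&1&1&0\\
1&0&1&2&1&1&0&0\\
0&0&0&1&1&1&0&0\\
0&0&0&0&1&1&0&0\\
0&1&0&0&0&1&1&0\\
1&1&1&1&0&0&1&1\\
1&0&1&1&0&0&0&1
\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:exist}
For every field $k$ there is an elementary $k$-algebra $A_k$ of dimension $36$ and global dimension $11$ whose Cartan matrix is $\CC$.
\end{theorem}

The algebra $A_k$ is given in \S\ref{sec:algebra} by a quiver with relations. All but two of the relations are monomial.

\begin{theorem}\label{thm:main}
No positively graded artinian ring of finite global dimension has Cartan matrix $\CC$.
\end{theorem}

Together, these theorems answer {\bf Question II}. The ring in Theorem~\ref{thm:main} need not be related to $A_k$ in any way, and need not be an algebra over a field. The proof rests on a condition of general validity. For a positively graded ring of finite global dimension with Cartan matrix $C$, the integers $(C-I)_{ij}\cdot(C^{-1})_{ji}$ either all vanish or take both signs; see Proposition~\ref{prop:flux}.

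Our answer to {\bf Question I} covers degenerations and deformations at once, in equal or mixed characteristic.

\begin{theorem}\label{thm:family}
Let $\cO$ be a complete discrete valuation ring with fraction field $K$ and residue field $\kappa$. Let $\Lambda$ be an $\cO$-algebra which is free of finite rank, and assume that $\Lambda_\kappa$ has finite global dimension. If $\Lambda_K\simeq A_K$ or $\Lambda_\kappa\simeq A_\kappa$, then neither $\Lambda_K$ nor $\Lambda_\kappa$ admits a positive grading.
\end{theorem}

\begin{corollary}\label{cor:gr}
The following algebras have infinite global dimension:
\begin{itemize}
\item[(i)] the associated graded algebra of $A_k$ for any positive filtration (see \S\ref{sub:filt});
\item[(ii)] the monomial algebra $kQ'/\mathrm{in}(I')$, for any presentation $A_k\simeq kQ'/I'$ with $I'$ admissible and any admissible order on the paths of $Q'$.
\end{itemize}
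\end{corollary}

These results fall short of deciding the Cartan determinant conjecture, since $\det\CC=1$. They show that it cannot be reduced to the positively graded case while keeping the Cartan matrix. They do not exclude an induction through gradings whose degree zero part is not semisimple; see Remark~\ref{rem:limits}.

\medbreak
\noindent\textbf{Conventions:} The letter $k$ denotes a field. Modules are finitely generated right modules, and ``artinian'' means right artinian. A finite dimensional $k$-algebra $R$ is \emph{elementary} if $R/\rad R\simeq k\times\dots\times k$. Paths are composed from left to right. Thus, for a quiver algebra, $P_i=e_iR$ and $(C_R)_{ij}=\dim e_iRe_j$. We write $\Omega M$ for the kernel of a projective cover of $M$.

\section{Gradings and filtrations}\label{sec:graded}
This section contains Wilson's argument, in the generality that we need, and the quasi-hereditary case of the two questions.

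\subsection{Graded Cartan matrices}\label{sub:cartan}
Let $R=\bigoplus_{d\ge0}R_d$ be a positively graded artinian ring. The descending chain condition gives $R_d=0$ for $d\gg0$, and so $\rad R=\bigoplus_{d>0}R_d$. We may take $P_i=e_iR$ with $e_i$ a primitive idempotent of $R_0$. Then $P_i$ is graded and its degree zero part is $S_i$. The \emph{graded Cartan matrix} is defined by
$$
C_R(t)_{ij}:=\sum_{d\ge0}\,[e_iR_d:S_j]\;t^d\in\bbZ[t],
$$
the multiplicities being taken over $R_0$. Its entries have non-negative coefficients, and we have $C_R(0)=I$ and $C_R(1)=C_R$.

\begin{lemma}[Wilson~\cite{Wilson}]\label{lem:wilson}
If $R$ has finite global dimension, then $\det C_R(t)=1$.
\end{lemma}

\begin{proof}
Since the radical is homogeneous, a minimal graded projective resolution of $S_i$ is also a minimal projective resolution. It is therefore finite. Its terms are finite sums of copies of the $P_j$, generated in non-negative degrees. Taking the alternating sum of their graded composition factors, we obtain a matrix $E(t)$ over $\bbZ[t]$ with $E(t)C_R(t)=I$. Hence $\det C_R(t)$ is a unit of $\bbZ[t]$, and so it equals its value at $t=0$.
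\end{proof}

\subsection{Positive filtrations}\label{sub:filt}
Let $R$ be an elementary $k$-algebra. A \emph{positive filtration} is a chain of subspaces
$$
R=F^0\supset F^1=\rad R\supset F^2\supset\cdots
$$
such that $F^cF^d\subset F^{c+d}$ and $F^d=0$ for $d\gg0$. The algebra $\gr R=\bigoplus_dF^d/F^{d+1}$ is elementary and positively graded. The $F^d$ are ideals, so $e_i(\gr R)e_j=\gr(e_iRe_j)$. It follows that $C_{\gr R}=C_R$.

An elementary algebra $R$ is \emph{quasi-hereditary} if and only if either $R=0$, or there is a primitive idempotent $e$ such that $eRe=ke$, the multiplication $Re\otimes_keR\to R$ is injective, and $R/ReR$ is quasi-hereditary. Such algebras have finite global dimension, and they include all elementary algebras of global dimension at most two; see~\cite{DR}. The next statement may well be known. It explains why the examples of~\cite{BBFS} do not answer our questions, and it is not used in the proofs of the theorems.

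\begin{proposition}\label{prop:qh}
Every quasi-hereditary elementary algebra $R$ has a positive filtration for which $\gr R$ is quasi-hereditary.
\end{proposition}

\begin{proof}
We use induction on the number of simple modules. Choose $e$ as above and put $f=1-e$, $X=fRe$ and $Y=eRf$. Then $R=ke\oplus X\oplus Y\oplus fRf$. We have $YX\subset e(\rad R)e=0$, multiplication identifies $X\otimes_kY$ with $XY$, and $\overline R:=R/ReR=fRf/XY$. Since $YX=0$, the space $X$ is a left $\overline R$-module and $Y$ is a right $\overline R$-module.

Let $\overline F^\bullet$ be a positive filtration of $\overline R$ with $\gr\overline R$ quasi-hereditary, and choose $N\ge1$ with $\overline F^N=0$. Put $F^dX=X$ for $d\le N$ and $F^{N+d}X=\overline F^dX$ for $d\ge0$. Filter $Y$ in the same way, give $XY$ the tensor product filtration, and place $ke$ in degree zero. For a linear section $\sigma:\overline R\to fRf$, define
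$$
F^dR:=F^d(ke)\oplus F^dX\oplus F^dY\oplus F^d(XY)\oplus\sigma(\overline F^d).
$$
Then $F^1R=\rad R$. If $v\in\overline F^c$ and $v'\in\overline F^d$ are nonzero, then $c+d<2N$, and
$$
\sigma(v)\sigma(v')-\sigma(vv')\in XY=F^{2N}(XY).
$$
All other products of summands respect the filtration by construction. Hence $F^\bullet R$ is a positive filtration. In $\gr R$, the corner at $e$ is $ke$ and multiplication embeds $\gr X\otimes_k\gr Y$. The quotient by the ideal generated by $e$ is $\gr\overline R$. Therefore $\gr R$ is quasi-hereditary.
\end{proof}

\section{A numerical obstruction}\label{sec:flux}
The expansion of $\log\det C_R(t)$ at $t=0$ was related to cyclic homology by Igusa~\cite{Igusa}. We look instead at its first derivative at $t=1$, where the ungraded Cartan matrix appears.

\begin{definition}
The \emph{flux} of a matrix $C\in\mathrm{GL}_n(\bbZ)$ is the integer matrix $\Phi(C)$ with entries
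$$
\Phi(C)_{ij}:=(C-I)_{ij}\cdot(C^{-1})_{ji}.
$$
\end{definition}

Renumbering the simple modules only permutes the entries of the flux of a Cartan matrix.

\begin{proposition}\label{prop:flux}
Let $R$ be a positively graded artinian ring of finite global dimension. There are rational numbers $w_{ij}\ge1$ such that
\begin{equation}\label{eq:balance}
\sum_{i,j}w_{ij}\,\Phi(C_R)_{ij}=0.
\end{equation}
In particular, $\Phi(C_R)$ is either zero or has entries of both signs.
\end{proposition}

\begin{proof}
Write $C(t)=C_R(t)$ and $C=C_R$. By \S\ref{sub:cartan}, the polynomial $(C(t)-I)_{ij}$ is a sum of exactly $(C-I)_{ij}$ monomials $t^d$ with $d\ge1$, repetitions being allowed. Let $w_{ij}$ be the average of their exponents, and put $w_{ij}=1$ if there are none. Then
$$
C'(1)_{ij}=w_{ij}\,(C-I)_{ij}.
$$
By Lemma~\ref{lem:wilson}, $\det C(t)$ is identically $1$. Jacobi's formula for the derivative of a determinant now gives
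$$
0=\frac{d}{dt}\det C(t)\Big|_{t=1}=\tr\big(C^{-1}C'(1)\big)=\sum_{i,j}(C^{-1})_{ji}\,w_{ij}\,(C-I)_{ij}.
$$
This is \eqref{eq:balance}.
\end{proof}

\section{The algebra $A_k$}\label{sec:algebra}
We now construct the algebra of Theorem~\ref{thm:exist}. Let $Q$ be the quiver with vertices $1,\dots,8$, with the nine arrows
$$
\begin{array}{lll}
x:1\to2\qquad & y:2\to3\qquad & z:3\to1\\
r:1\to4 & s:3\to4 &\\
p:4\to5 & q:4\to6 &\\
a:7\to1 & b:8\to3, &
\end{array}
$$
and with five further arrows $u_{ij}:i\to j$, namely
$$
u_{56},\qquad u_{62},\qquad u_{67},\qquad u_{27},\qquad u_{78}.
$$

\begin{definition}\label{def:A}
The algebra $A=A_k$ is the quotient of $kQ$ by the ideal generated by:
\begin{itemize}
\item[(a)] all paths of length two which contain one of the arrows $u_{ij}$;
\item[(b)] the paths $yz$, $zx$, $sp$ and $rq$;
\item[(c)] the elements $a(r-xys)$ and $b(s-zr)$.
\end{itemize}
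\end{definition}

Closing oriented cycles by means of zero relations is a familiar way to obtain algebras of large finite global dimension; see \cite{Happel,Orlov}. The role of the relations (c) is described in Remark~\ref{rem:origin}.

\begin{lemma}\label{lem:basis}
The indecomposable projective $A$-modules have the following bases:
$$
\begin{array}{ll}
P_1:\ e_1,\ x,\ xy,\ xys,\ xysq,\ r,\ rp\qquad\quad & P_5:\ e_5,\ u_{56}\\
P_2:\ e_2,\ y,\ ys,\ ysq,\ u_{27} & P_6:\ e_6,\ u_{62},\ u_{67}\\
P_3:\ e_3,\ z,\ zr,\ zrp,\ s,\ sq & P_7:\ e_7,\ a,\ ax,\ axy,\ ar,\ u_{78}\\
P_4:\ e_4,\ p,\ q & P_8:\ e_8,\ b,\ bz,\ bs.
\end{array}
$$
Moreover, there are exact sequences, whose maps are left multiplications,
\begin{equation}\label{eq:bands}
0\to P_4\xrightarrow{r-xys}P_1\xrightarrow{a}aA\to0,\qquad
0\to P_4\xrightarrow{s-zr}P_3\xrightarrow{b}bA\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the monomial algebra defined by (a) and (b). It has as a basis the paths containing none of these relations. For $i\le6$, the paths of this kind starting at $i$ are those listed under $P_i$. The ones starting at $7$ are $e_7$, $u_{78}$, and the seven paths $a\gamma$ with $\gamma$ in the list for $P_1$. The ones starting at $8$ are $e_8$ and the six paths $b\gamma$ with $\gamma$ in the list for $P_3$.

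Every arrow ending at $7$ or $8$ is one of the $u_{ij}$. Hence, in $M$, the elements (c) are annihilated on the left by all arrows, and the ideal that they generate is
$$
a(r-xys)M\ \oplus\ b(s-zr)M.
$$
The module $e_4M$ has basis $e_4,p,q$, and the relations (b) give
\begin{equation}\label{eq:products}
\begin{array}{ll}
(r-xys)p=rp,\qquad & (r-xys)q=-xysq,\\
(s-zr)p=-zrp, & (s-zr)q=sq.
\end{array}
\end{equation}
The ideal thus has basis
$$
ar-axys,\quad arp,\quad axysq,\quad bs-bzr,\quad bzrp,\quad bsq.
$$
Passing to the quotient gives the stated bases. It also shows that the kernels of $P_1\to aA$ and $P_3\to bA$ are $(r-xys)A$ and $(s-zr)A$. By \eqref{eq:products}, both kernels have dimension three, and so both are isomorphic to $P_4$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:exist}}
The relations lie in the square of the arrow ideal, and by the proof of Lemma~\ref{lem:basis} all long paths vanish in $A$. Hence $A$ is elementary, with radical generated by the arrows. The lemma gives
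$$
\dim A=7+5+6+3+2+3+6+4=36.
$$
Sorting the basis of $P_i$ according to the end vertices of the paths, we obtain the $i$-th row of \eqref{eq:C}. Thus $C_A=\CC$.

It remains to compute the global dimension. The bases show that the radicals of the projective modules decompose as follows:
$$
\begin{array}{ll}
\Omega S_1=xA\oplus rA\qquad\qquad & \Omega S_5\simeq S_6\\
\Omega S_2\simeq yA\oplus S_7 & \Omega S_6\simeq S_2\oplus S_7\\
\Omega S_3=zA\oplus sA & \Omega S_7\simeq aA\oplus S_8\\
\Omega S_4\simeq S_5\oplus S_6 & \Omega S_8=bA.
\end{array}
$$
For an arrow $\alpha$ ending at $j$, left multiplication by $\alpha$ is a projective cover $P_j\to\alpha A$. When $\alpha\in\{x,y,z,r,s\}$, it sends each basis path either to zero or to a basis path, and the nonzero images are distinct. Its kernel is therefore spanned by the paths that it annihilates. We find
$$
\begin{array}{lll}
\Omega(xA)=u_{27}A\simeq S_7,\qquad & \Omega(zA)=xA,\qquad & \Omega(yA)=zA,\\
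\Omega(rA)=qA\simeq S_6, & \Omega(sA)=pA\simeq S_5. &
\end{array}
$$
Finally, \eqref{eq:bands} gives $\Omega(aA)\simeq\Omega(bA)\simeq P_4$.

We have $\pd N=1+\pd\Omega N$ whenever $\Omega N\neq0$. Each entry of the following table is thus determined by those to its left:
$$
\begin{array}{c|ccccccccccc}
N & aA,\,bA & S_8 & S_7 & xA & zA & yA & S_2 & S_6 & S_5,\,rA & S_1,\,S_4,\,sA & S_3\\
\hline
\pd N & 1&2&3&4&5&6&7&8&9&10&11
\end{array}
$$
All eight simple modules occur in the table. The global dimension of $A$ is the maximum of their projective dimensions, which is $11$. \qed

\begin{remark}\label{rem:origin}
Let $B$ be the algebra on the vertices $1,\dots,4$, with arrows $x,y,z,r,s$ and relations $yz=zx=0$. Its simple module $S_2$ has the minimal resolution
$$
0\to e_2B\xrightarrow{x}e_1B\xrightarrow{z}e_3B\xrightarrow{y}e_2B\to S_2\to0.
$$
The Euler form therefore satisfies $\chi(S_2,S_2)=0$, but only because $\Ext^0$ cancels $\Ext^3$. If the arrows are given positive degrees, this zero becomes $1-t^{\deg(xyz)}$.

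Now $aA$ and $bA$ are $B$-modules, and $[aA]-[bA]=[S_2]$ in the Grothendieck group. For each of them, all the groups $\Ext_B^*(-,S_2)$ vanish. They cannot both be graded: homogeneity of the two relations (c) would force $\deg(xyz)=0$. The vertices $5,\dots,8$ and the arrows $u_{ij}$ serve to make this incompatibility visible in the Cartan matrix alone.
\end{remark}

\section{Non-existence of graded models}\label{sec:main}
We apply the obstruction of \S\ref{sec:flux} to the matrix $\CC$.

\begin{lemma}\label{lem:inverse}
The flux $\Phi(\CC)$ has entry $1$ in the positions $(1,2)$, $(2,3)$ and $(3,1)$, and entry $0$ in all other positions.
\end{lemma}

\begin{proof}
Let $\rho_1,\dots,\rho_8$ be the rows of $\CC$, and let $\varepsilon_1,\dots,\varepsilon_8$ be the standard row vectors. From \eqref{eq:C} we obtain
$$
\begin{array}{ll}
\varepsilon_1=-\rho_2+\rho_3-\rho_4+\rho_6\qquad\quad & \varepsilon_5=\rho_5-\rho_6+\rho_7-\rho_8\\
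\varepsilon_2=\rho_1-\rho_3 & \varepsilon_6=\rho_6-\rho_7+\rho_8\\
\varepsilon_3=\rho_2-\rho_4+\rho_5-\rho_6 & \varepsilon_7=-\rho_1+\rho_3+\rho_7-\rho_8\\
\varepsilon_4=\rho_4-\rho_5 & \varepsilon_8=-\rho_3+\rho_4+\rho_8.
\end{array}
$$
Equivalently,
$$
\CC^{-1}=\left(\begin{array}{rrrrrrrr}
0&-1&1&-1&0&1&0&0\\
1&0&-1&0&0&0&0&0\\
0&1&0&-1&1&-1&0&0\\
0&0&0&1&-1&0&0&0\\
0&0&0&0&1&-1&1&-1\\
0&0&0&0&0&1&-1&1\\
-1&0&1&0&0&0&1&-1\\
0&0&-1&1&0&0&0&1
\end{array}\right).
$$
We compare the support of the $i$-th row of $\CC-I$ with that of the $i$-th column of $\CC^{-1}$:
$$
\begin{array}{c|l|l|c}
i & \{j:(\CC-I)_{ij}\ne0\} & \{j:(\CC^{-1})_{ji}\ne0\} & \text{intersection}\\
\hline
1 & 2,3,4,5,6 & 2,7 & 2\\
2 & 3,4,6,7 & 1,3 & 3\\
3 & 1,4,5,6 & 1,2,7,8 & 1\\
4 & 5,6 & 1,3,4,8 & \emptyset\\
5 & 6 & 3,4,5 & \emptyset\\
6 & 2,7 & 1,3,5,6 & \emptyset\\
7 & 1,2,3,4,8 & 5,6,7 & \emptyset\\
8 & 1,3,4 & 5,6,7,8 & \emptyset
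\end{array}
$$
In the three positions where the supports meet, both factors are equal to $1$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Suppose that $R$ is a positively graded artinian ring of finite global dimension with $C_R=\CC$. By Lemma~\ref{lem:inverse}, equation \eqref{eq:balance} reads
$$
w_{12}+w_{23}+w_{31}=0.
$$
This is impossible, since each summand is at least $1$. \qed

\begin{remark}\label{rem:limits}
Subtract $\rho_3$ from $\rho_1$, $\rho_6$ from $\rho_2$, $\rho_5$ from $\rho_4$, and $\rho_8$ from $\rho_7$. These four rows become $\varepsilon_2$, $\varepsilon_3+\varepsilon_4$, $\varepsilon_4$ and $\varepsilon_2+\varepsilon_7$. Further row subtractions turn $\CC$ into the permutation matrix of a $3$-cycle. Hence $\det\CC=1$, in agreement with the conjecture.

The semisimplicity of $R_0$ cannot be dropped from Theorem~\ref{thm:main}. Indeed, $A$ itself is non-negatively graded if we put the arrows $u_{ij}$ in degree one and all other arrows in degree zero.
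\end{remark}

\section{Degenerations and deformations}\label{sec:family}
In a flat family of algebras of finite global dimension, the Cartan matrix can jump. The point of the next proof is that it does not jump when one fiber is $A$.

\subsection*{Proof of Theorem~\ref{thm:family}}
Since $\cO$ is complete, $\Lambda$ is semiperfect. Lift a decomposition of $1\in\Lambda_\kappa$ into primitive orthogonal idempotents to a decomposition $1=f_1+\dots+f_m$ in $\Lambda$. Every indecomposable projective $\Lambda$-module is isomorphic to some $f_i\Lambda$. Each $f_i\Lambda f_j$ is $\cO$-free, and so
\begin{equation}\label{eq:ranks}
\dim_Kf_i\Lambda_Kf_j=\dim_\kappa f_i\Lambda_\kappa f_j .
\end{equation}

Let $S$ be a simple $\Lambda_K$-module and let $L\subset S$ be a $\Lambda$-stable $\cO$-lattice. Since $L$ is $\cO$-free, its minimal projective resolution reduces to a minimal projective resolution of $L\otimes_\cO\kappa$. The latter is finite by hypothesis, and hence so is the former. Tensoring with $K$, we draw two conclusions: $\Lambda_K$ has finite global dimension, and the classes $[f_i\Lambda_K]$ generate the Grothendieck group of $\Lambda_K$-modules.

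We claim that $m=8$ and that, after renumbering, the numbers \eqref{eq:ranks} are the entries of $\CC$. If $\Lambda_\kappa\simeq A_\kappa$, this follows from Theorem~\ref{thm:exist}. Suppose that $\Lambda_K\simeq A_K$. The regular module of $A_K$ is a sum of eight indecomposable modules, so $m\le8$. Its Grothendieck group has rank eight, so $m\ge8$. The $f_i$ therefore remain primitive in $\Lambda_K$, and the claim follows again from Theorem~\ref{thm:exist}.

The diagonal entries of $\CC$ are all $1$. Hence, in each fiber, $f_i$ is primitive and the corresponding simple module has the ground field as its endomorphism ring. The rows of $\CC$ are distinct, so the eight projective modules are pairwise non-isomorphic. Both fibers thus have Cartan matrix $\CC$. As both have finite global dimension, Theorem~\ref{thm:main} shows that neither admits a positive grading. \qed

\subsection*{Proof of Corollary~\ref{cor:gr}}
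By \S\ref{sub:filt}, an algebra as in (i) is positively graded and has Cartan matrix $\CC$. In case (ii), the paths of $Q'$ which do not lie in $\mathrm{in}(I')$ form a basis of both $kQ'/I'$ and $kQ'/\mathrm{in}(I')$. The latter algebra therefore has Cartan matrix $\CC$, and it is positively graded by path length. In both cases, Theorem~\ref{thm:main} implies that the global dimension is infinite. \qed

\begin{thebibliography}{99}

\bibitem{AG} D.~J.~Anick and E.~L.~Green, \emph{On the homology of quotients of path algebras}. Comm. Algebra \textbf{15} (1987), 309--341.

\bibitem{BBFS} T.~Belzner, W.~D.~Burgess, K.~R.~Fuller and R.~Schulz, \emph{Examples of ungradable algebras}. Proc. Amer. Math. Soc. \textbf{114} (1992), 1--4.

\bibitem{BF} W.~D.~Burgess and K.~R.~Fuller, \emph{On quasihereditary rings}. Proc. Amer. Math. Soc. \textbf{106} (1989), 321--328.

\bibitem{BFVZ} W.~D.~Burgess, K.~R.~Fuller, E.~R.~Voss and B.~Zimmermann-Huisgen, \emph{The Cartan matrix as an indicator of finite global dimension for Artinian rings}. Proc. Amer. Math. Soc. \textbf{95} (1985), 157--165.

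\bibitem{ChenGuo} L.~Chen and Q.~Guo, \emph{The Cartan determinant conjecture for representation-finite Artin algebras}. arXiv:2610.14638.

\bibitem{DR} V.~Dlab and C.~M.~Ringel, \emph{Quasi-hereditary algebras}. Illinois J. Math. \textbf{33} (1989), 280--291.

\bibitem{Eilenberg} S.~Eilenberg, \emph{Algebras of cohomologically finite dimension}. Comment. Math. Helv. \textbf{28} (1954), 310--319.

\bibitem{Enomoto} H.~Enomoto, \emph{The Cartan determinant conjecture for representation-finite algebras}. arXiv:2608.23132.

\bibitem{FZ} K.~R.~Fuller and B.~Zimmermann-Huisgen, \emph{On the generalized Nakayama conjecture and the Cartan determinant problem}. Trans. Amer. Math. Soc. \textbf{294} (1986), 679--691.

\bibitem{GHS} E.~L.~Green, L.~Hille and S.~Schroll, \emph{Algebras and varieties}. Algebr. Represent. Theory \textbf{24} (2021), 367--388.

\bibitem{Happel} D.~Happel, \emph{A family of algebras with two simple modules and Fibonacci projective dimensions}. Arch. Math. \textbf{57} (1991), 133--139.

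\bibitem{Igusa} K.~Igusa, \emph{Cyclic homology and the determinant of the Cartan matrix}. J. Pure Appl. Algebra \textbf{83} (1992), 101--119.

\bibitem{LSZ} Y.~Liu, Y.~Shen and Z.~Zhang, \emph{Cartan determinants in algebraic geometry}. arXiv:2609.29598.

\bibitem{Orlov} D.~Orlov, \emph{Smooth DG algebras and twisted tensor product}. Russian Math. Surveys \textbf{78} (2023), 853--880.

\bibitem{Wilson} G.~V.~Wilson, \emph{The Cartan map on categories of graded modules}. J. Algebra \textbf{85} (1983), 390--398.

\bibitem{Zacharia} D.~Zacharia, \emph{On the Cartan matrix of an Artin algebra of global dimension two}. J. Algebra \textbf{82} (1983), 353--357.

\end{thebibliography}

\end{document}
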